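\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\FN{\mathcal{F}_7^{\mathfrak{N}}}
\def\FH{\widehat{\mathcal{F}}_7^{\mathfrak{N}}}
\def\PN{\mathcal{P}_7^{\mathfrak{N}}}
\def\ra{\mathfrak{Rat}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[Nikulin surfaces of genus seven]{Stable rationality of the moduli space of Nikulin surfaces of genus seven}
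\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\FN$ of polarized Nikulin surfaces of genus $7$ is stably rational: its product with $\PP^2$ is a rational variety. The parametrization comes from hermitian vector bundles on elliptic quartic curves. We also prove that the $\PP^7$-fibration of the Prym moduli space $\cR_7$ over $\FN$ has no rational section.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex $K3$ surface containing disjoint smooth rational curves $N_1,\ldots,N_8$ whose sum is twice a class $e\in\Pic(S)$. Let $\mathfrak c$ be a nef class of square $2g-2$ orthogonal to these curves. If the lattice
$$\Lambda_g:=\langle \mathfrak c,N_1,\ldots,N_8,e\rangle$$
is primitive in $\Pic(S)$, one calls $S$ a \emph{polarized Nikulin surface} of genus $g$. Such surfaces, with the eight curves unordered, have an irreducible moduli space $\mathcal F_g^{\mathfrak N}$ of dimension $11$.

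Genus $7$ plays a special role. A smooth curve $C\in|\mathfrak c|$ carries the $2$-torsion point $e|_C$, so the space $\PN$ of pairs $(S,C)$ maps to the Prym moduli space:
$$\xymatrix{& \PN \ar[dl]_{p_7}\ar[dr]^{\chi_7} & \\ \FN && \cR_7.}$$
Farkas and Verra proved that $\chi_7$ is birational \cite{FV1} and that $\FN$ and $\cR_7$ are unirational \cite[Theorem 1.1]{FV2}. The class $H:=\mathfrak c-e$ embeds a general $S\in\FN$ in $\PP^5$ as the base locus of a net of quadrics, and the $N_i$ become lines. We write $\cQ_7$ for the moduli space of pairs consisting of such a surface and a pencil in its net. Our main result strengthens the unirationality of $\FN$.

\begin{theorem}\label{main}
The space $\cQ_7$ is rational and is birational to $\FN\times\PP^2$. In particular, $\FN$ is stably rational.
\end{theorem}

The closest earlier result is the rationality of the degree $8$ cover $\FH\to\FN$ obtained by marking one of the lines \cite[Theorem 1.3]{FV2}. Verra \cite{Ve} then showed that $\mathcal F_8^{\mathfrak N}$ is rational and raised the rationality question in lower genus. Knutsen, Lelli-Chiesa and Verra \cite{KLV} proved rationality in genus $7$ and $11$ for the \emph{non-standard} Nikulin surfaces, for which $\Lambda_g$ is not primitive and which form different moduli spaces. On the side of curves, $\cR_8$ and $\cR_9$ are uniruled by \cite{FV2} and \cite{FV3}, and R\'ios Ortiz \cite{RO} has recently shown that $\mathcal M_7\times\PP^{116}$ is rational.

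\vskip 4pt

The difficulty is to parametrize $S$ without singling out a line. In our parameter space the eight lines do not appear at all. Let $\cD$ be the variety whose points consist of:
\begin{itemize}
\item binary quadratic forms $q,q'$ such that $qq'$ has distinct roots, and a square root $\delta$ of the discriminant of $q'$;
\item for $k=1,2,3$, a scalar $\kappa_k\neq0$ and linear forms $\lambda_k,\lambda'_k$ with $\lambda_k\lambda_k'=q-\kappa_k^2q'$;
\item two subspaces $U,U'\subset\CC^6$ which are Lagrangian for $\sum_k\kappa_k\,x_k\wedge y_k$.
\end{itemize}
This variety has dimension $24$ and carries an action of an $11$-dimensional group $\bH$, described in Section 4. A point of $\cD$ determines a rank $6$ hermitian bundle with six sections on the elliptic curve $w^2=q$, $w'^2=q'$. From it we obtain a net of quadrics in $\PP^3$, whose eight base points correspond to the lines $N_i$.

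\begin{theorem}\label{param}
There is a birational isomorphism $\cD/\bH\dashrightarrow\cQ_7$.
\end{theorem}

\begin{theorem}\label{rat}
The quotient $\cD/\bH$ is rational.
\end{theorem}

If $p_7$ were locally trivial in the Zariski topology, as is stated in the introduction of \cite{FV2}, then Theorem \ref{main} would imply that $\cR_7$ is rational. However, local triviality holds only in the \'etale topology.

\begin{theorem}\label{nosection}
The map $p_7$ has no rational section. Thus $\cR_7$ is birational to a non-trivial Severi--Brauer fibration of relative dimension $7$ over a stably rational variety.
\end{theorem}

The unirationality of $\cR_7$ is not affected, because $p_7$ acquires a rational section over $\FH$. We do not decide whether $\FN$ itself is rational, nor whether $\cR_7$ is rational or stably rational.

Sections 2 and 3 are preparatory and translate the problem into one about ternary quartics. Theorems \ref{param}, \ref{rat} and \ref{nosection} are proved in Sections 4, 5 and 6 respectively.

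\vskip 4pt

\noindent\emph{Conventions.} We work over $\CC$. Moduli spaces and quotients are taken up to birational equivalence, so a dominant map which separates general orbits is birational. We use the \emph{no-name lemma}, a consequence of Hilbert's Theorem 90 (see \cite{CTS}): if a linear algebraic group $G$ acts generically freely on $Z$, and $V\to Z$ is an equivariant vector bundle or affine bundle of rank $r$, then $V/G$ is birational to $Z/G\times\mathbb A^r$.

\section{Nikulin surfaces and nets of quadrics}

We first recall the construction of \cite[Theorem 1.2 and Section 2]{FV2}. Let $R\subset\PP^5$ be a rational normal quintic. Identify $\Sym^2R$ with $\PP^2$, so that the diagonal is a smooth conic $\Delta$. The secants of $R$ lying on a quadric $Q\supset R$ form a plane cubic, and this gives a linear isomorphism
\begin{equation}\label{cubics}
|\mathcal I_{R/\PP^5}(2)|\cong|\OO_{\PP^2}(3)|.
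\end{equation}
The cubics through seven general points correspond to a net of quadrics, whose base locus is a Nikulin surface embedded by $H$. The seven secants are $N_1,\ldots,N_7$, and $R+N_1+\cdots+N_7\in|\mathfrak c|$. Let $\ra_7$ be the moduli space of a smooth conic and seven unordered points in the plane. The resulting map $\ra_7\dashrightarrow\FH$ is birational, hence
$$\varphi:\ra_7\dashrightarrow\FN$$
has degree $8$.

If $\Pic(S)=\Lambda_7$, the embedded surface $S\subset\PP^5$ determines its Nikulin structure, since the $N_i$ are its only lines. Indeed, the class $a\mathfrak c+\sum b_iN_i$ of a line satisfies $\sum b_i=1-12a$ and $\sum b_i^2=6a^2+1$. The inequality $(1-12a)^2\leq8(6a^2+1)$ forces $a=0$, and then the class is one of the $N_i$.

\subsection{Two vector bundles on a del Pezzo surface.}
Let $M$ be a general symmetric $4\times4$ matrix of linear forms in three variables. It defines a net of quadrics in $\PP^3$ with base points $p_1,\ldots,p_8$. For the classical geometry of such nets we refer to \cite[Section 6.3]{Do} and \cite[Chapter IX]{DO}. The quartic $\det M$ is general, and
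$$\pi:X:=\{y^2=\det M\}\longrightarrow\PP^2$$
is a del Pezzo surface of degree $2$, with $\OO_X(1)\cong K_X^{-1}$. Its points are the quadrics of the net together with a ruling, and the covering involution $\jmath$ exchanges the rulings. The group $GL_3\times GL_4$ acts on the matrices $M$, and the substitution $M\mapsto k^tMk$ multiplies $y$ by $\det k$. The net has no non-trivial automorphism: an automorphism acts trivially on the quartic, so it fixes the curve of vertices pointwise, and this curve spans $\PP^3$.

Let $\pi_i:X\to\PP^2_i$ send a ruling to its line through $p_i$, where $\PP^2_i$ is the plane of lines through $p_i$. This map is the blow-up of the projections of the other seven base points. Its exceptional curves $D_{ij}$ consist of the rulings containing the line $p_ip_j$. The seven points in $\PP^2_i$ are the Gale transform of $\{p_j\}_{j\neq i}$. Hence nets with a marked base point correspond birationally to sets of seven points in the plane.

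Put $\cA_0:=\mathcal End_0(T_{\PP^2})$, equipped with the trace form. For a smooth conic $\Delta$, let $\varrho:\PP^1\times\PP^1\to\PP^2$ be the double cover branched along $\Delta$, and consider the Schwarzenberger bundle
$$E_\Delta:=\varrho_*\OO(2,-1).$$
It has $c_1=0$ and $c_2=2$, and all cohomology of $E_\Delta$ and $E_\Delta(-3)$ vanishes. By a theorem of Barth, the curve of jumping lines identifies the moduli space of stable rank $2$ bundles with these Chern classes with the space of smooth conics in the dual plane; see \cite{Ba} and \cite[Chapter II, \S4]{OSS}. So each such bundle is $E_\Delta$ for a unique $\Delta$.

\begin{lemma}\label{indep}
\emph{(i)} The orthogonal bundle $\cA:=\pi_i^*\cA_0$ does not depend on $i$.

\emph{(ii)} For a general conic $\Delta\subset\PP^2_i$ and any $j$, there is a conic $\Delta'\subset\PP^2_j$ with $\pi_i^*E_\Delta\cong\pi_j^*E_{\Delta'}$.
\end{lemma}

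\begin{proof}
(i) The fibre of $\pi_i^*\PP(T_{\PP^2})$ over $\xi\in X$ is the pencil of planes containing the line $\pi_i(\xi)$. Taking residual lines identifies this pencil with the ruling $\jmath(\xi)$. So this $\PP^1$-bundle is independent of $i$, and $\cA$ is the direct image of its relative tangent bundle.

(ii) Take $i=8$ and $j=7$. The curve $D_{78}$ is contracted by $\pi_8$. For $k\leq6$, the curve $\jmath(D_{7k})$ maps to the line joining the projections of $p_7$ and $p_k$. Since $D_{7k}+\jmath(D_{7k})$ is anticanonical, $D_{7k}$ maps isomorphically onto the conic through the other five points.

By the Grauert--M\"ulich theorem, $E_\Delta$ is trivial on a general line. It is therefore trivial on a general pair of lines, and so on a general conic. Thus for general $\Delta$ the bundle $\pi_8^*E_\Delta$ is trivial on all exceptional curves of $\pi_7$. It is then the pull-back of a bundle on $\PP^2_7$ with $c_1=0$, $c_2=2$ and no sections, and such a bundle is stable.
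\end{proof}

The net therefore determines a $5$-dimensional family of simple bundles $E=\pi_i^*E_\Delta$ on $X$. Let $\cG$ be the moduli space of the pairs $(M,E)$. The space of triples $(M,E,p_i)$ is birational to $\ra_7$, and forgetting $p_i$ gives a map $\ra_7\dashrightarrow\cG$ of degree $8$.

\subsection{The Nikulin surface of a pair $(M,E)$.}
Set $V:=H^1(X,E\otimes\cA\otimes K_X)$. The bundle $E\otimes\cA$ is symplectic, so the cup product $V\otimes V\to H^2(X,K_X^2)$ is symmetric. Multiplying by $s\in H^0(X,K_X^{-1})$ gives a quadratic form $Q_s$ on $V$.

\begin{proposition}\label{net}
For every $i$, the net $\{Q_s\}$ is projectively equivalent to the net which \eqref{cubics} attaches to $(M,E,p_i)\in\ra_7$.
\end{proposition}

\begin{proof}
The blow-up $\pi_i$ identifies $V$ with $H^1(\PP^2,E_\Delta\otimes\cA_0(-3))$. Cup product on $\PP^2$ defines $Q_s$ for every cubic form $s$. If $s$ vanishes at some points, the same form can be computed on the blow-up of these points. We show that $s\mapsto Q_s$ is inverse to \eqref{cubics}.

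Let $V_n$ be the irreducible representation of $SL_2$ of dimension $n+1$, so that $\PP^2=\PP(V_2)$. Since $\cA_0=\Sym^2(\Omega(1))(1)$, there is an exact sequence
$$0\longrightarrow\cA_0\longrightarrow\Sym^2V_2^\vee\otimes\OO(1)\longrightarrow V_2^\vee\otimes\OO(2)\longrightarrow0.$$
For both $E_\Delta(-1)$ and $E_\Delta(-2)$, the only non-zero cohomology group is $H^1\cong V_1$. Moreover $H^2(E_\Delta\otimes\cA_0(-3))$ is dual to $\mathrm{Hom}(\cA_0,E_\Delta)$, which vanishes by stability. We get an exact sequence
$$0\longrightarrow V\longrightarrow\Sym^2V_2^\vee\otimes V_1\longrightarrow V_2^\vee\otimes V_1\longrightarrow0,$$
whence $V\cong V_5$. Let $R\subset\PP(V)$ be the invariant rational normal quintic.

Take $p\in\PP^2\setminus\Delta$, and consider weights for the maximal torus of $SL_2$ fixing $p$. The secant of $R$ corresponding to $p$ is spanned by the vectors of weight $\pm5$. The space $p^\perp\subset V_2^\vee$ has weights $\pm2$. On the blow-up of $p$, with line class $L$, exceptional curve $D$ and canonical class $K$, projection from $p$ gives an exact sequence
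$$0\longrightarrow\mathcal I\longrightarrow\Sym^2p^\perp\otimes\OO(L)\longrightarrow p^\perp\otimes\OO(2L-D)\longrightarrow0.$$
Here $\mathcal I=\OO(2D-L)$ is the isotropic subbundle of $\cA_0$ given by the square of $\OO(D-L)\subset\Omega(1)$. Tensoring with $E_\Delta(K)$, we obtain an exact sequence
$$H^1(E_\Delta\otimes\mathcal I(K))\longrightarrow\Sym^2p^\perp\otimes V_1\longrightarrow p^\perp\otimes V_1.$$
The weights $\pm5$ occur in the middle term but not in the last one. Hence the vectors of weight $\pm5$ in $V$ come from the isotropic subbundle $E_\Delta\otimes\mathcal I$. It follows that $Q_s$ vanishes on the secant corresponding to $p$ whenever $s(p)=0$.

For a smooth cubic $J=\{s=0\}$, the form $Q_s$ thus vanishes on all secants parametrized by $J$, and in particular on $R$. It remains to see that $Q_s\neq0$. By Serre duality, $Q_s$ is the multiplication map $V\to H^1(E_\Delta\otimes\cA_0)$, whose kernel is a quotient of $H^0(J,E_\Delta\otimes\cA_0|_J)$. The bundle $E_\Delta|_J$ has degree $0$ and no sections, so it is semistable. The bundle $T_{\PP^2}(-1)|_J$ has degree $3$ and is stable, because its quotient line bundles are non-trivial and globally generated. By \cite{At}, $\cA_0|_J$ is then the sum of the three non-trivial line bundles of order $2$. So the kernel has dimension at most $2$.
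\end{proof}

\begin{proposition}\label{triples}
The spaces $\cG$ and $\FN$ are birational. The space $\cQ_7$ is birational to the moduli space of triples $(M,E,\mathfrak p)$, where $\mathfrak p$ is a point of the plane $\pi(X)$, and also to $\FN\times\PP^2$.
\end{proposition}

\begin{proof}
The net $\{Q_s\}$ does not involve the choice of $p_i$. By Proposition \ref{net}, $\varphi$ therefore factors through $\ra_7\dashrightarrow\cG$. Both maps have degree $8$, so $\cG\dashrightarrow\FN$ is birational. The pencils in the net $\{Q_s\}$ are the points of $\PP(H^0(K_X^{-1})^\vee)=\pi(X)$. The spaces $H^0(K_X^{-1})$ form a vector bundle canonically attached to the family of surfaces $X$, and a general net in $\PP^3$ has no automorphisms. The last assertion follows from the no-name lemma.
\end{proof}

\section{Gram matrices of plane quartics}

We now replace $E$ by linear algebra. We use the familiar link between rank $2$ Ulrich bundles and Pfaffians; see \cite{Be}, and \cite{MNP}, \cite{Va} for Ulrich bundles on double covers. A \emph{Gram matrix} of a ternary quartic $F$ is an element $G\in\Sym^2H^0(\OO_{\PP^2}(2))$ mapping to $F$ under multiplication, cf.\ \cite{PSV}. We denote the symmetric product by a dot.

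\begin{definition}
An \emph{oriented Gram matrix} of $F$ is a pair
$$(G,o)=\Bigl(\sum_{i=1}^5h_i\cdot h_i,\ h_1\wedge\cdots\wedge h_5\Bigr),$$
where $h_1,\ldots,h_5$ are linearly independent quadratic forms with $\sum h_i^2=F$.
\end{definition}

The pair $(G,o)$ determines $h=(h_1,\ldots,h_5)$ up to $SO_5$. Every Gram matrix of rank $5$ has exactly two orientations.

\begin{lemma}\label{irred}
The singular Gram matrices of any quartic form a variety of pure dimension $5$. For a general quartic this variety is irreducible.
\end{lemma}

\begin{proof}
The Gram matrices of $F$ form an affine space over the $6$-dimensional space of quadrics containing the Veronese surface. View $H^0(\OO(2))^\vee$ as the space of symmetric $3\times3$ matrices $Z$. These quadrics are then $\mathrm{tr}(A\,\mathrm{adj}Z)$, with $A$ symmetric. For $A$ invertible the quadric is smooth, which gives the first assertion.

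For $A$ of rank $1$ or $2$, one sees by diagonalizing $A$ that the vertex of the quadric consists of singular matrices. So for invertible $Z$ the map $\Sym^2(Z^\perp)\to H^0(\OO(4))$ is injective, hence bijective. Thus a dense open subset of the irreducible hypersurface $\{\det G=0\}$ is isomorphic, over $H^0(\OO(4))$, to an open subset of $H^0(\OO(4))\times\PP^5$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{gram}
A general pair $(M,E)$ determines an oriented Gram matrix of $\det M$, from which $E$ can be recovered. The substitution $M\mapsto k^tMk$ acts by $h\mapsto\det(k)\,h$.
\end{lemma}

\begin{proof}
All cohomology of $E$ and $E(-1)$ vanishes, so $\pi_*E(1)=T\otimes\OO_{\PP^2}$ with $\dim T=4$. Write the determinant map as
$$y\omega+\Phi:\ \textstyle\bigwedge^2T\longrightarrow H^0(\OO_X(2))=\CC y\oplus H^0(\OO_{\PP^2}(2)).$$
The form $\omega$ is non-degenerate by duality for the finite map $\pi$. We choose a basis of $T$ in which it is the standard symplectic form. The image of $y\omega+\Phi:T\otimes\OO_X\to T^\vee\otimes\OO_X(2)$ is $E(1)$, so $\Pf(y\omega+\Phi)$ vanishes on $X$. This means that $\Phi$ takes values in the $5$-dimensional space $\omega^\perp$, and that $-\Pf(\Phi)=\det M$.

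The coordinates of $\Phi$ in a fixed orthonormal basis of $(\omega^\perp,-\Pf)$ give a solution $h$ of $\sum h_i^2=\det M$. It is well defined up to $Sp_4/\{\pm1\}=SO_5$, it determines $E$, and it transforms in the same way as $y$. Its stabilizer is finite because $E$ is simple. As $E$ varies we therefore obtain a $15$-dimensional set of solutions. The general fibre of the map $\CC^{30}\to\CC^{15}$, $h\mapsto\sum h_i^2$, meets the locus of linearly dependent $5$-tuples in dimension less than $15$. So the $h_i$ are independent for general $E$.
\end{proof}

Next we use the point $\mathfrak p$ to normalize $M$. There are coordinates $(z,t_0,t_1)$ with $\mathfrak p=(1,0,0)$, and coordinates on $\PP^3$, such that
$$M=zI+M'(t),\qquad\mathrm{tr}\,M'(t)=0,\qquad t=(t_0,t_1).$$
Up to scalars acting trivially, the remaining coordinate changes form the group $\bG:=GL_2\times O_4$.

Identify $\CC^4$ with the complex quaternions, with imaginary units $\mathbf e_1,\mathbf e_2,\mathbf e_3$. The traceless symmetric endomorphisms are the maps $\xi\mapsto-\sum B_{ij}\mathbf e_i\xi\mathbf e_j$, where $B$ is an arbitrary $3\times3$ matrix. So $M'(t)$ corresponds to a $3\times3$ matrix $B$ of linear forms in $t$. The group $SO_4$ acts on $B$ through left and right multiplication by $SO_3\times SO_3$. Quaternionic conjugation, which has determinant $-1$, acts by $B\mapsto B^t$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the eigenvalues of $B^tB$. Then
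\begin{equation}\label{FB}
\det M=F_B:=z^4-2\sigma_1z^2+8\det(B)\,z+\sigma_1^2-4\sigma_2.
\end{equation}
It suffices to check this for $B=\mathrm{diag}(b_1,b_2,b_3)$. In that case the eigenvalues of $M'$ are the sums $\pm b_1\pm b_2\pm b_3$ with an even number of minus signs.

Let $\cS$ be the variety of triples $(B,G,o)$, where $(G,o)$ is an oriented Gram matrix of $F_B$. The group $\bG$ acts on $\cS$. By Lemma \ref{gram}, quaternionic conjugation acts by
\begin{equation}\label{transp}
(B,G,o)\longmapsto(B^t,G,-o).
\end{equation}

\begin{proposition}\label{slice}
The variety $\cS$ has pure dimension $23$, and its quotient by $o\mapsto-o$ is irreducible. The space $\cQ_7$ is birational to a component of $\cS/\bG$.
\end{proposition}

\begin{proof}
The pairs $(B,G)$ with $G$ singular form a hypersurface in an $\mathbb A^6$-bundle over the $18$-dimensional space of matrices $B$. By Lemma \ref{irred}, every component dominates the base and the general fibre is irreducible. This proves the first statement. The second follows from Proposition \ref{triples} and Lemma \ref{gram}, since the bundles $E$ give a $5$-dimensional family of oriented Gram matrices for general $B$.
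\end{proof}

\section{Hermitian bundles on elliptic quartics}

For linear forms $l,l'$ in $t$ we write $[l,l']$ for the determinant of their coefficients. We normalize the discriminant by $\disc(ll')=[l,l']^2$. If $q,q'$ are quadratic forms in $t$ such that $qq'$ has distinct roots, then
$$\Gamma:=\{w^2=q(t),\ w'^2=q'(t)\}\subset\PP^3$$
is a smooth elliptic quartic. The involutions
$$\iota(t,w,w')=(t,w,-w'),\qquad\tau(t,w,w')=(t,-w,-w')$$
act on $\Gamma$ and on $\OO_\Gamma(1)$, and $\tau$ has no fixed points. The elliptic curve $\Gamma':=\Gamma/\tau$ is a double cover of the $t$-line, and we denote by $\mathfrak h$ the class of a fibre. A bar will denote pull-back by $\iota$. A \emph{hermitian} form on a bundle $\cV$ is a pairing $\cV\otimes\overline{\cV}\to\OO_\Gamma(1)$ equal to its conjugate transpose. Up to a twist, bundles with a non-degenerate hermitian form are the anti-invariant bundles studied by Zelaci \cite{Ze}.

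\subsection{Line bundles.}
Suppose that $\lambda\lambda'=q-\kappa^2q'$ with $\kappa\neq0$. The hermitian matrix on the right of \eqref{theta} below has rank one at every point of $\Gamma$. Dividing $\OO_\Gamma^2$ by its kernel, we get a line bundle $L$ of degree $2$, generated by two sections $\theta,\theta'$, and an isomorphism $L\otimes\overline L\cong\OO_\Gamma(1)$ such that
\begin{equation}\label{theta}
\begin{pmatrix}\theta\bar\theta&\theta\bar\theta'\\ \theta'\bar\theta&\theta'\bar\theta'\end{pmatrix}
=\begin{pmatrix}\lambda&w+\kappa w'\\ w-\kappa w'&\lambda'\end{pmatrix}.
\end{equation}
The involution $\tau$ conjugates this matrix by $\mathrm{diag}(1,-1)$. So $L$ has a $\tau$-linearization for which $\theta$ is invariant and $\theta'$ is anti-invariant. It descends to $\OO_{\Gamma'}(n)$, where $n$ is the point $\lambda=w+\kappa w'=0$. In this way the triples $(\kappa,\lambda,\lambda')$, modulo the rescaling $(\lambda,\lambda')\mapsto(\beta\lambda,\beta^{-1}\lambda')$, correspond bijectively to the points $n\in\Gamma'$ with $ww'\neq0$. In particular, $\cD$ is irreducible of dimension $6+6+12=24$. Note also that
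\begin{equation}\label{notrational}
(\theta/\theta')^2=(w+\kappa w')^2/\lambda'^2\notin\CC(t_1/t_0).
\end{equation}

\subsection{The group $\bH$.}
We use coordinates $x_k,y_k$ on the copy of $\CC^6$ containing $U$, and $x_k',y_k'$ on the copy containing $U'$. The group $\bH$ is generated by the following transformations of $\cD$.
\begin{enumerate}
\item[(a)] Linear substitutions in $t$, which multiply $\delta$ by their determinant.
\item[(b)] The scalings $(q',\delta,\kappa_k)\mapsto(\beta^2q',\beta^2\delta,\kappa_k/\beta)$.
\item[(c)] The $6$-dimensional torus which multiplies $x_k,y_k,x_k',y_k',\lambda_k,\lambda_k'$ respectively by $\alpha_k,\ 1/\alpha_k,\ \alpha_k',\ 1/\alpha_k',\ \alpha_k'/\alpha_k,\ \alpha_k/\alpha_k'$.
\item[(d)] The permutations of the indices $k$.
\item[(e)] For each $k$, the \emph{flip} $x_k\leftrightarrow y_k$, $x_k'\leftrightarrow y_k'$, $\lambda_k\leftrightarrow\lambda_k'$, $\kappa_k\mapsto-\kappa_k$, $\delta\mapsto-\delta$.
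\item[(f)] The \emph{swap} $(x,y,x',y')\mapsto(y',x',y,x)$, $\delta\mapsto-\delta$, which exchanges the two Lagrangians.
\end{enumerate}

\subsection{From $\cD$ to Gram matrices.}
Fix a general point of $\cD$. Let $L_k,\theta_k,\theta_k',n_k$ be attached to its three triples. The bundles $L_k$ are pairwise non-isomorphic. We equip
$$\cV:=\bigoplus_{k=1}^3(L_k\oplus L_k)$$
with the hermitian form which pairs $(X,Y)$ and $(X^*,Y^*)$ to $\sum_k\bigl(X_k\overline{Y_k^*}+Y_k\overline{X_k^*}\bigr)$. Define
$$\Psi:(U\oplus U')\otimes\OO_\Gamma\longrightarrow\cV,\qquad X_k=x_k\theta_k+x_k'\theta_k',\quad Y_k=y_k\theta_k'+y_k'\theta_k.$$
Let $\tau$ act on $\cV$ by the linearization of $L_k$ on the coordinate $X_k$ and by its negative on $Y_k$. Then $\Psi$ is equivariant when $\tau$ acts by $1$ on $U$ and by $-1$ on $U'$.

By \eqref{theta}, the hermitian product of the images of two vectors $(x,y)$ and $(x^*,y^*)$ of $U$ is
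$$w\sum_k(x_ky_k^*+y_kx_k^*)+w'\sum_k\kappa_k(x_ky_k^*-y_kx_k^*).$$
The second sum vanishes because $U$ is Lagrangian. The same happens on $U'$. Choose bases $u_i$ of $U$ and $u_i'$ of $U'$ which are orthonormal for the first sum. Then the hermitian form pulls back to
\begin{equation}\label{A}
\mathbf A=\begin{pmatrix}wI&B\\B^t&wI\end{pmatrix},
\end{equation}
where $B$ is the matrix of the pairing $\sum_k(\lambda_kx_ky_k'+\lambda_k'y_kx_k')$ on $U\times U'$.

Let $\gamma:=\det\Psi$, computed for the orderings $u_1,u_1',\ldots,u_3,u_3'$ and $X_1,Y_1,\ldots,X_3,Y_3$. It is a $\tau$-invariant section of $(L_1L_2L_3)^2$. Taking determinants in \eqref{A} gives
\begin{equation}\label{norm}
\gamma\bar\gamma=f:=\det(B^tB-qI).
\end{equation}

\begin{lemma}\label{generic}
For a general point of $\cD$, the form $fqq'$ has distinct roots, and the stabilizer of $B$ in $SO_3\times SO_3$ is finite.
\end{lemma}

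\begin{proof}
Both conditions are open. Take for $U$ and $U'$ direct sums of general lines in the three coordinate planes. Then $\gamma=\gamma_1\gamma_2\gamma_3$, where $\gamma_k$ is a general member of $\langle\theta_k^2,\theta_k'^2\rangle$. This pencil on $\Gamma'$ is base point free, and it differs from $|\mathfrak h|$ by \eqref{notrational}. So the six zeros of $\gamma$ on $\Gamma'$ have distinct images in $\PP^1$, none of which is a root of $qq'$. Furthermore $B=\mathrm{diag}(b_1,b_2,b_3)$ and $f=\prod(b_k^2-q)$. Hence the $b_k^2$ are distinct, and the stabilizer is finite.
\end{proof}

Define $n_0\in\Gamma'$ by $n_0+\mathfrak h\sim n_1+n_2+n_3$. It is a general point, so it comes from a triple $(\kappa_0,\lambda_0,\lambda_0')$, with associated $L_0,\theta_0,\theta_0'$. Up to sign, there is a unique isomorphism
\begin{equation}\label{L0}
L_1L_2L_3\cong L_0(1)
\end{equation}
respecting the linearizations and the hermitian structures. Thus $\gamma$ lies in the $6$-dimensional space $H^0(\Gamma',\OO(2n_0+2\mathfrak h))$. By \eqref{notrational} and a dimension count, there are unique quadratic forms $m,m'$ in $t$ with
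$$\gamma=m\,\theta_0^2+m'\theta_0'^2.$$
From \eqref{theta} and \eqref{norm} we find
\begin{equation}\label{f}
f=c^2+4q\,mm',\qquad c:=m\lambda_0-m'\lambda_0'.
\end{equation}
Since $f$ has no multiple root, $m$ and $m'$ have no common root.

\begin{lemma}\label{pfaff}
There is a linear form $u$ in $t$ with $\det B=c+qu$.
\end{lemma}

\begin{proof}
We must show that $c=\det B$ at both roots of $q$. Fix a non-zero point with $w=0$ on the affine cone over $\Gamma$. There $\iota$ and $\tau$ agree. So for $k=0,\ldots,3$ the linearization identifies the fibres of $\overline L_k$ and $L_k$, taking $\bar\theta_k$ to $\theta_k$ and $\bar\theta_k'$ to $-\theta_k'$. The hermitian structure then trivializes the fibre of $L_k^2$, and
$$\theta_k^2=\lambda_k,\qquad\theta_k'^2=-\lambda_k',\qquad\theta_k\theta_k'=-\kappa_kw'.$$
These trivializations are compatible with \eqref{L0}, so the value of $\gamma$ is $c$. Pull back the symplectic form $\sum X_k\wedge Y_k$ by $\Psi$. By the displayed formulas, $U$ and $U'$ are isotropic and are paired by the matrix $B$. Taking Pfaffians in the basis $u_1,u_1',\ldots,u_3,u_3'$ gives $\gamma=\det B$.
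\end{proof}

Put $r:=\sigma_2-\sigma_1q+q^2$. Then \eqref{FB} and \eqref{norm} can be rewritten as
$$F_B=(z^2-\sigma_1+2q)^2-4\bigl(qz^2-2\det(B)z+r\bigr),\qquad(\det B)^2-qr=f.$$
Set $z':=z-u$. Using \eqref{f}, Lemma \ref{pfaff} and $q=\lambda_0\lambda_0'+\kappa_0^2q'$, we obtain
\begin{align*}
qz^2-2\det(B)z+r&=qz'^2-2cz'-4mm'\\
&=(\lambda_0z'+2m')(\lambda_0'z'-2m)+\kappa_0^2q'z'^2.
\end{align*}
Factor $q'=ll'$ so that $[l,l']=\delta$, and define
\begin{gather*}
P_0=z^2-\sigma_1+2q,\qquad P_1=\lambda_0z'+2m',\qquad P_2=\lambda_0'z'-2m,\\
P_3=\kappa_0lz',\qquad P_4=\kappa_0l'z'.
\end{gather*}
These five forms are linearly independent, and $F_B=P_0^2-4P_1P_2-4P_3P_4$. Writing $-4ab=(a-b)^2+(\sqrt{-1}\,(a+b))^2$, we arrive at the oriented Gram matrix
\begin{equation}\label{G}
G=P_0\cdot P_0-4P_1\cdot P_2-4P_3\cdot P_4,\qquad o=-4\,P_0\wedge P_1\wedge P_2\wedge P_3\wedge P_4.
\end{equation}

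\begin{lemma}\label{invariance}
The construction defines a rational map $\Theta:\cD/\bH\dashrightarrow\cS/\bG$. The transformations \emph{(b)--(e)} leave $(B,G,o)$ unchanged, if the bases of $U$ and $U'$ are transported with them.
\end{lemma}

\begin{proof}
Rescaling $(\lambda_0,\lambda_0')$ multiplies $P_1$ and $P_2$ by inverse constants, and rescaling $(l,l')$ does the same to $P_3$ and $P_4$. A change of bases in $SO_3\times SO_3$ affects only $B$. Replacing one of the two bases by its negative changes the signs of $B,m,m',u$, and has the same effect on $(B,G,o)$ as $t\mapsto-t$. So the $\bG$-orbit of $(B,G,o)$ is well defined.

The construction commutes with (a). It is unaffected by (b), which only rescales $w'$, and by (d). The torus (c) multiplies $X_k$ and $Y_k$ by inverse constants, so it preserves $B$ and $\gamma$.

A flip exchanges $\theta_k$ with $\theta_k'$ and $X_k$ with $Y_k$. It preserves $B$, and it changes the sign of $\gamma$ and of the linearizations of $L_k$ and $L_0$. Hence it acts by
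\begin{equation}\label{flip}
(\kappa_0,\lambda_0,\lambda_0',m,m')\longmapsto(-\kappa_0,\lambda_0',\lambda_0,-m',-m)
\end{equation}
and exchanges $P_1$ with $P_2$. As it also changes the sign of $\delta$, it preserves $o$.

The swap exchanges three pairs of rows and three pairs of columns of $\Psi$, so it preserves $\gamma$. It transposes $B$ and changes the sign of $\delta$. Thus it acts by \eqref{transp}.
\end{proof}

\begin{proposition}\label{injective}
The map $\Theta$ is generically injective.
\end{proposition}

\begin{proof}
Take two general points of $\cD$ with the same image, and mark the objects attached to the second by a star. Using (a), (f) and the choice of bases, we may assume that both give the same triple $(B,G,o)$.

\emph{Step 1: recovering $\Gamma$ and the divisor of $\gamma$.} The forms $P_1,\ldots,P_4$ vanish at $\mathfrak p=(1,0,0)$, and $P_0(\mathfrak p)=1$. So $P_0$ is the contraction of $G$ with evaluation at $\mathfrak p$. Hence $(B,G)$ determines $q$, the tensor $G':=G-P_0\cdot P_0$, and the span
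$$\langle P_1,\ldots,P_4\rangle=z'\langle t_0,t_1\rangle\oplus\langle m,m'\rangle.$$
This span determines $z'$. Indeed, if it contained $(z'+v)\langle t_0,t_1\rangle$ for a non-zero linear form $v$ in $t$, then $v$ would divide both $m$ and $m'$.

Now decompose $G'$ according to this direct sum. Two of its components are $16\,m\cdot m'$ and $8(\lambda_0z'\cdot m-\lambda_0'z'\cdot m')$. They determine $(\lambda_0,\lambda_0',m,m')$ up to rescaling and up to \eqref{flip}. They also determine $\kappa_0^2q'=q-\lambda_0\lambda_0'$. After applying (e) and (b), our two points therefore have the same $q,q',\kappa_0,\lambda_0,\lambda_0',m,m'$. So they give the same curve $\Gamma$ and the same divisor $Z:=\mathrm{div}(\gamma)$. By \eqref{norm} and Lemma \ref{generic}, the divisor $Z+\iota Z$ is reduced.

\emph{Step 2: recovering $\cV$.} The matrix \eqref{A} factors as
$$\OO_\Gamma^6\stackrel{\Psi}{\longrightarrow}\cV\longrightarrow\OO_\Gamma(1)^6,$$
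where the second map is the hermitian adjoint of $\Psi$. The first map is an isomorphism away from $Z$, and the second is one away from $\iota Z$. Thus $\cV$ is the subsheaf of $\OO_\Gamma(1)^6$ which equals the image of $\mathbf A$ on $\Gamma\setminus Z$ and equals $\OO_\Gamma(1)^6$ on $\Gamma\setminus\iota Z$. These open sets cover $\Gamma$. We obtain an isomorphism $\chi:\cV\to\cV^*$ with $\chi\Psi=\Psi^*$. Since $\Psi$ is generically invertible, $\chi$ is a $\tau$-equivariant isometry.

\emph{Step 3: recovering the point of $\cD$.} The $L_k$ are pairwise non-isomorphic of the same degree. After a permutation, $L_k^*\cong L_k$ and $\chi$ is block diagonal. After suitable flips, we can identify $L_k^*$ with $L_k$ as linearized hermitian bundles. Each block of $\chi$ is then a constant isometry commuting with $\mathrm{diag}(1,-1)$, so it has the form $\mathrm{diag}(\mu_k,\mu_k^{-1})$.

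The eigenspaces of $\tau$ on $H^0(L_k)$ are lines. Comparing the coefficients of $w$ and $w'$ in \eqref{theta}, we get $\theta_k^*=\beta_k\theta_k$, $\theta_k'^*=\beta_k^{-1}\theta_k'$ and $\kappa_k^*=\kappa_k$, for some constants $\beta_k$. The relation $\chi\Psi=\Psi^*$ now says that, apart from the sign of $\delta$, the two points and their bases differ by the element of (c) with $\alpha_k=\mu_k/\beta_k$ and $\alpha_k'=\mu_k\beta_k$. Finally, $o$ determines the sign of $\delta$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{param}.}
Let $\cS_0\subset\cS$ be the closure of the union of the $(GL_2\times SO_4)$-orbits of the triples \eqref{G}. It is irreducible, because $\cD$ is irreducible and each general point of $\cD$ gives a single orbit of this connected group.

An element stabilizing such a triple preserves $q$, and hence the sextic $f$. By Lemma \ref{generic} the stabilizer is finite, so the orbits have dimension $10$. Since $\dim\cD/\bH\geq24-11=13$, Proposition \ref{injective} gives $\dim\cS_0\geq23$. Moreover $\cS_0$ is stable under $o\mapsto-o$, which is the effect of $\delta\mapsto-\delta$. Proposition \ref{slice} now shows that $\cS_0=\cS$. Therefore $\Theta$ is birational, and $\cS/\bG$ is irreducible and birational to $\cQ_7$.
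\hfill$\Box$

\section{The rationality of $\cQ_7$}

We first replace each Lagrangian by a point of $\PP^5$. Write $\CC^6=W_1\oplus W_2\oplus W_3$, where $W_k$ is the plane with coordinates $x_k,y_k$. For $v=v_1+v_2+v_3$ with $0\neq v_k\in W_k$, the Lagrangians containing $\langle v_1-v_2,v_2-v_3\rangle$ form a projective line. Removing the Lagrangian $\langle v_1,v_2,v_3\rangle$ leaves an affine line $\mathbb A_v$, which depends only on $[v]\in\PP^5$.

\begin{lemma}\label{lagr}
A general Lagrangian $U$ belongs to $\mathbb A_v$ for a unique $[v]\in\PP^5$.
\end{lemma}

\begin{proof}
We have $U\cap W_k=0$, and $U\cap(W_i\oplus W_j)$ is spanned by a single vector $u_{ij}$. Since $u_{ij}$ and $u_{ik}$ are orthogonal, their components in $W_i$ span the same line $\CC v_i$. The $u_{ij}$ then span the plane $U\cap\langle v_1,v_2,v_3\rangle$, which contains no $v_k$. Up to a common factor, there is a unique way to rescale the $v_k$ so that this plane is $\langle v_1-v_2,v_2-v_3\rangle$.
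\end{proof}

Let $\cD'$ be defined like $\cD$, with $(U,U')$ replaced by $([v],[v'])\in\PP^5\times\PP^5$. By Lemma \ref{lagr}, $\cD$ is $\bH$-equivariantly birational to an affine bundle of rank $2$ over $\cD'$.

\begin{proposition}\label{base}
The quotient $\cD'/\bH$ is rational. The stabilizer in $\bH$ of a general point of $\cD'$ acts trivially on $\cD$.
\end{proposition}

\begin{proof}
We work with actual vectors $v=(x_k,y_k)$ and $v'=(x_k',y_k')$, and we add their two scalings to the group.

\emph{Step 1: the torus and the flips.} The torus (c) acts generically freely. Its field of invariants is generated by $q,q',\delta,\kappa_k$ and
$$a_k=x_ky_k,\qquad a_k'=x_k'y_k',\qquad\ell_k=\lambda_kx_ky_k',\qquad\ell_k'=\lambda_k'y_kx_k'.$$
With $r_k:=a_ka_k'$, the relations are $\ell_k\ell_k'=r_k(q-\kappa_k^2q')$ and $\delta^2=\disc q'$. The $k$-th flip exchanges $\ell_k$ with $\ell_k'$ and changes the signs of $\kappa_k$ and $\delta$. So the invariants of the flips are generated by $q,q',a_k,a_k'$ and
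$$\nu_k=\kappa_k^{-2},\qquad d_k=\frac{\ell_k+\ell_k'}2,\qquad s_k=\frac{\ell_k-\ell_k'}{2\kappa_k},\qquad\delta_0=\delta\kappa_1\kappa_2\kappa_3.$$
They satisfy
\begin{equation}\label{rel}
\frac{s_k^2-\nu_kd_k^2}{r_k}=q'-\nu_kq,\qquad\nu_1\nu_2\nu_3\,\delta_0^2=\disc q'.
\end{equation}
This quotient has dimension $18$. We add one more coordinate $\zeta\in\CC^*$, together with its scaling, and put
$$\varpi:=\zeta\,(\nu_2-\nu_3,\ \nu_3-\nu_1,\ \nu_1-\nu_2),\qquad\varepsilon:=\delta_0/\zeta.$$
We let the group act on $\zeta$ in such a way that $\mathfrak S_3$ permutes the $\varpi_k$ and the other previous generators fix $\varpi$. Call the resulting irreducible $19$-dimensional variety $\mathcal Y$. Since $\sum\varpi_k=\sum\varpi_k\nu_k=0$, the relations \eqref{rel} give
\begin{equation}\label{lin}
\sum_k\frac{\varpi_k}{r_k}\,s_k^2=\sum_k\frac{\varpi_k\nu_k}{r_k}\,d_k^2.
\end{equation}

\emph{Step 2: linear coordinates on $\mathcal Y$.} At a general point the linear forms $d_k$ are pairwise independent, so their squares form a basis of the binary quadratic forms. Hence there is a unique symmetric bilinear form $\Lambda$ on $\langle t_0,t_1\rangle$ with $\Lambda(d_k,d_k)=r_k$ for all $k$. Set
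$$\eta_k:=\frac{2[s_k,d_k]}{r_k},\qquad\rho_k:=\frac{\Lambda(s_k,d_k)}{r_k}.$$
By \eqref{rel}, the quadratic polynomial $\nu\mapsto\disc(q'-\nu q)$ takes the value $\nu_k\eta_k^2$ at $\nu_k$. Lagrange interpolation at $\nu=0$ gives
$$\disc q'=\nu_1\nu_2\nu_3\sum_k\frac{\eta_k^2}{\prod_{j\neq k}(\nu_k-\nu_j)}.$$
As $\prod_{j\neq k}(\nu_k-\nu_j)=-\varpi_1\varpi_2\varpi_3/(\zeta^2\varpi_k)$, the last relation in \eqref{rel} becomes
\begin{equation}\label{eq1}
\sum_k\varpi_k\eta_k^2+\varpi_1\varpi_2\varpi_3\,\varepsilon^2=0.
\end{equation}
Computing the determinant of $\Lambda$ on the pair $s_k,d_k$ gives $\Lambda(s_k,s_k)/r_k=\rho_k^2+\frac14\det(\Lambda)\eta_k^2$. Apply $\Lambda$, viewed as a linear function on quadratic forms, to \eqref{lin}. The right side becomes $\sum\varpi_k\nu_k=0$, so
\begin{equation}\label{eq2}
4\sum_k\varpi_k\rho_k^2+\det(\Lambda)\sum_k\varpi_k\eta_k^2=0.
\end{equation}

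A general point of $\mathcal Y$ is determined by $(\varpi,a,a',d,\eta,\rho,\varepsilon)$. Indeed, these data give $\Lambda$, then the $s_k$, then the $\nu_k$ by \eqref{lin}, and finally $q,q',\zeta,\delta_0$. On the other hand, consider all such tuples with $\sum\varpi_k=0$, with $\varpi_k\neq0$, and with pairwise independent $d_k$. They form a variety of dimension $21$. Equation \eqref{eq1} is a quadric of rank $4$ in $(\eta,\varepsilon)$, and \eqref{eq2} is an affine quadric in $\rho$ whose quadratic part has rank $3$. So they cut out an irreducible variety of dimension $19$, which is therefore birational to $\mathcal Y$.

Because $\sum\varpi_k=0$, the function $\sum\varpi_k\eta_k^2$ has degree exactly one on a general line with direction $(1,1,1)$. Thus \eqref{eq1} and \eqref{eq2} determine $\eta$ and $\rho$ rationally from the other coordinates and from their classes $\tilde\eta,\tilde\rho\in\CC^3/\CC(1,1,1)$. We conclude that $\mathcal Y$ is birational to the $19$-dimensional vector space with coordinates
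$$(\varpi,\ \tilde\eta,\ \tilde\rho,\ a,\ a',\ d,\ \varepsilon).$$

\emph{Step 3: the remaining group.} It acts linearly in these coordinates, as follows; coordinates not mentioned are fixed.
\begin{itemize}
\item $GL_2$ acts on $d$ by substitution and multiplies $\tilde\eta,\varepsilon$ by the determinant.
\item The scaling (b) multiplies $\tilde\eta,\tilde\rho,\varepsilon$ by $\beta$.
\item The scaling of $v$ acts by $(a,d)\mapsto(\beta^2a,\beta d)$, and that of $v'$ by $(a',d)\mapsto(\beta^2a',\beta d)$.
\item The scaling of $\zeta$ acts by $(\varpi,\varepsilon)\mapsto(\beta\varpi,\varepsilon/\beta)$.
\item $\mathfrak S_3$ permutes the indices and multiplies $\varepsilon$ by the sign. The swap exchanges $a$ with $a'$ and changes the sign of $\varepsilon$.
\end{itemize}
Dividing by $SL_2$ replaces $d$ by the three brackets $[d_i,d_j]$. The connected group then acts through a $5$-dimensional torus, which rescales the five vectors $\varpi,\tilde\eta,\tilde\rho,a,a'$ freely and independently. The quotient is a vector bundle of rank $4$, with fibre coordinates $[d_i,d_j]$ and $\varepsilon$, over
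$$\PP^1\times\PP^1\times\PP^1\times\PP^2\times\PP^2.$$
The group $\mathfrak S_3\times\mathbb Z_2$ acts on this bundle, and it acts faithfully on the base. By the no-name lemma, $\cD'/\bH$ is birational to
$$\mathbb A^4\times\bigl(\PP^1\times\PP^1\times\PP^1\times\Sym^2\PP^2\bigr)/\mathfrak S_3.$$
Now $\mathfrak S_3$ acts faithfully on the first $\PP^1$, and the field $K:=\CC(\PP^1)^{\mathfrak S_3}$ is rational. The other projective spaces come from linear representations of $\mathfrak S_3$, so by Hilbert's Theorem 90 their twists over $K$ are projective spaces. The quotient by $\mathfrak S_3$ thus has the function field of $\PP^1_K\times\PP^1_K\times\Sym^2\PP^2_K$. This variety is $K$-rational, since sending a pair of points to the line joining them makes $\Sym^2\PP^2_K$ birational to a projectivized vector bundle over the dual plane.

\emph{Step 4: the stabilizer.} Suppose that an element of $\bH$ fixes a general point of $\cD'$. By Step 3 it involves no permutation and no swap, and its component (b) is trivial because it fixes $\tilde\rho$. It fixes the $\kappa_k$, so it involves no flip. It fixes $[v]$ and $[v']$, so its component (c) has $\alpha_k=\alpha$ and $\alpha_k'=\alpha'$ for two signs $\alpha,\alpha'$. It fixes the forms $\lambda_k,\lambda_k'$, so its component (a) is $t\mapsto\alpha\alpha't$. Such an element acts trivially on $\cD$.
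\end{proof}

\noindent\emph{Proof of Theorem \ref{rat}.}
By Proposition \ref{base}, the quotient of $\bH$ by the kernel of its action on $\cD$ acts generically freely on $\cD'$. Lemma \ref{lagr} and the no-name lemma show that $\cD/\bH$ is birational to $\cD'/\bH\times\mathbb A^2$, which is rational.
\hfill$\Box$

\vskip 4pt

\noindent\emph{Proof of Theorem \ref{main}.}
The space $\cQ_7$ is rational by Theorems \ref{param} and \ref{rat}. It is birational to $\FN\times\PP^2$ by Proposition \ref{triples}.
\hfill$\Box$

\section{The fibration of $\cR_7$ over $\FN$}

We detect the obstruction to a section of $p_7$ on a Kummer surface, using the non-commutativity of Mumford's theta group. For the facts on symmetric line bundles and theta groups used below, see \cite[Section 4.7 and Chapter 6]{BL}.

\begin{lemma}\label{kummer}
There is a polarized Nikulin surface $S$ of genus $7$ with two commuting involutions which preserve $\mathfrak c$ and $N_1+\cdots+N_8$, and whose lifts to $\OO_S(\mathfrak c)$ anticommute.
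\end{lemma}

\begin{proof}
Let $A$ be an abelian surface with a symmetric ample line bundle $\mathcal L$ of type $(1,3)$. Let $S$ be its Kummer surface, with exceptional curves $N_a$ for $a\in A[2]$. For $I\subset A[2]$ put $N_I:=\sum_{a\in I}N_a$. The bundle $\mathcal L^2$ descends to $A/\pm1$ and gives a nef class $\mathfrak c$ on $S$, with $\mathfrak c^2=12$ and $\mathfrak c\cdot N_a=0$.

The commutator pairing of the theta group of $\mathcal L^2$, restricted to $A[2]$, is the Riemann form of $\mathcal L$ modulo $2$. It is non-degenerate. Choose $a,b\in A[2]$ with commutator $-1$, and a subgroup $\Pi\subset A[2]$ of order $8$ containing them. The translations by $a$ and $b$ induce commuting involutions of $S$ preserving $\mathfrak c$ and $N_\Pi$. Their lifts to $\OO_S(\mathfrak c)$ anticommute, as one sees by pulling back to $A\setminus A[2]$.

By \cite{Ni}, the class $N_I$ is divisible by $2$ exactly when the characteristic function of $I$ is affine-linear over $\mathbb F_2$. In particular $N_\Pi$ is divisible by $2$. It remains to check that the resulting copy of $\Lambda_7$ is primitive.

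Suppose that $\alpha\mathfrak c+\sum_{x\in\Pi}\beta_xN_x\in\Pic(S)$, with rational coefficients. Intersecting with $N_x$ gives $2\beta_x\in\mathbb Z$. A vector of square $12$ in an even lattice is primitive, so $2\alpha\in\mathbb Z$. If $\alpha\in\mathbb Z$, the class lies in $\Lambda_7$ by the description of the even sets. Otherwise $\mathfrak c+N_I$ is divisible by $2$ for some $I\subset\Pi$. Replacing $I$ by $\Pi\setminus I$ if necessary, we may assume that $|I|\leq4$.

On the other hand, $\mathfrak c+N_{I_0}$ is divisible by $2$, where $I_0$ is the set of points of $A[2]$ at which $-1$ acts non-trivially on the fibre of $\mathcal L$. The characteristic function of $I_0$ is a non-degenerate quadratic form on $\mathbb F_2^4$. That of $I$ differs from it by an affine-linear function. Hence $|I|$ is $6$ or $10$, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{nosection}.}
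A very general member of $\FN$ has no non-trivial automorphism. Indeed, as $\FH\to\FN$ has degree $8$, an automorphism preserves each line $N_i$. It then preserves the quintic $R$ and seven general secants, so it is the identity. The generic fibre of $p_7$ is therefore birational to a Severi--Brauer variety, namely a form of $|\mathfrak c|$.

Let $S$ be as in Lemma \ref{kummer}, with involutions $g_1,g_2$. Let $(T,0)$ be the base of the universal deformation of $S$ preserving $\Lambda_7$. It is a smooth germ of dimension $11$ which dominates $\FN$, and $g_1,g_2$ act on the universal family. Let $\mathcal C$ be the extension of $\OO_S(\mathfrak c)$ to this family. Its direct image $\mathcal H$ on $T$ is locally free of rank $8$. Choose lifts $\tilde g_1,\tilde g_2$ of the involutions to $\mathcal C$. Their commutator is multiplication by a unit on $T$, whose value at $0$ is $-1$.

A rational section of $p_7$ would pull back to a meromorphic section of $\PP(\mathcal H)\to T$ invariant under $g_1$ and $g_2$. This section corresponds to a saturated subsheaf $\mathcal N\subset\mathcal H$ of rank one, stable under $\tilde g_1$ and $\tilde g_2$. The sheaf $\mathcal N$ is reflexive and $T$ is smooth, so $\mathcal N$ is invertible. The lifts act by scalars on the one-dimensional space $\mathcal N\otimes\CC(0)$, so their commutator takes the value $1$ at $0$. This contradiction shows that there is no rational section. The last assertion of the theorem follows from the birationality of $\chi_7$ and Theorem \ref{main}.
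\hfill$\Box$

\begin{thebibliography}{aaaaa}

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957), 414--452.

\bibitem[Ba]{Ba} W. Barth, \emph{Moduli of vector bundles on the projective plane}, Inventiones Math. \textbf{42} (1977), 63--91.

\bibitem[Be]{Be} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer 2004.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Narosa 2007, 113--186.

\bibitem[Do]{Do} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press 2012.

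\bibitem[DO]{DO} I. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Annalen \textbf{354} (2012), 465--496.

\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, Advances in Math. \textbf{290} (2016), 314--328.

\bibitem[FV3]{FV3} G. Farkas and A. Verra, \emph{The uniruledness of the Prym moduli space of genus 9}, arXiv:2310.09084.

\bibitem[KLV]{KLV} A. L. Knutsen, M. Lelli-Chiesa and A. Verra, \emph{Moduli of non-standard Nikulin surfaces in low genus}, arXiv:1802.01201.

\bibitem[MNP]{MNP} N. Mohan Kumar, P. Narayanan and A. J. Parameswaran, \emph{Ulrich bundles on double covers of projective spaces}, arXiv:2201.08703.

\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Kummer surfaces}, Izvestia Akad. Nauk SSSR \textbf{39} (1975), 278--293.

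\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser 1980.

\bibitem[PSV]{PSV} D. Plaumann, B. Sturmfels and C. Vinzant, \emph{Quartic curves and their bitangents}, J. Symbolic Computation \textbf{46} (2011), 712--733.

\bibitem[RO]{RO} \'A. D. R\'ios Ortiz, \emph{The moduli of curves is stably rational for $g\leq10$}, arXiv:2612.18104.

\bibitem[Va]{Va} R. Vacca, \emph{Ulrich bundles on double coverings of projective space}, arXiv:2507.09345.

\bibitem[Ve]{Ve} A. Verra, \emph{Geometry of genus 8 Nikulin surfaces and rationality of their moduli}, arXiv:1509.03364.

\bibitem[Ze]{Ze} H. Zelaci, \emph{Moduli spaces of anti-invariant vector bundles over a curve}, arXiv:1711.05563.

\end{thebibliography}
\end{document}
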